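\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cT}{\mathcal T}
\newcommand{\Land}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\En}{\mathbf 1}
\newcommand{\hs}{h^\star}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Area}{\operatorname{Area}}

\begin{document}

\title{A calibration for the landslide flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonsante, Mondello and Schlenker proved that the landslide flow is the Hamiltonian flow of a
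function which is strictly Weil-Petersson convex in each variable. We deduce both assertions,
with the same constants and the same equality case, from one inequality. It comes from the
divergence theorem, applied to the displacement field of a map. No variation of the minimal
Lagrangian map has to be computed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and results}

Throughout, $S$ is a closed oriented surface of genus at least $2$ and $\cT$ is its Teichm\"uller
space, whose points we represent by hyperbolic metrics. We write $g_{WP}$ and $\omega_{WP}$ for the
Weil-Petersson metric and symplectic form.

\subsection{From earthquakes to landslides}

Two theorems of Wolpert tie the length of a simple closed geodesic to the Weil-Petersson geometry.
\begin{enumerate}
\item Twisting along the geodesic is the Hamiltonian flow of a multiple of its length \cite{wolpert:FN}.
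\item The length is strictly convex along Weil-Petersson geodesics \cite{wolpert:nielsen}.
\end{enumerate}
In the landslide flow of Bonsante, Mondello and Schlenker \cite{cyclic}, a second hyperbolic metric
takes the place of the curve. The leading result of their paper \cite{cyclic2} is that (1) and (2)
persist. We give a shorter proof of that result. The later parts of \cite{cyclic2}, on smooth
grafting, fixed points and the boundary of $\cT$, are not treated here.

By work of Labourie and Schoen, each point of $\cT\times\cT$ has a {\it normalized} representative
$(h,\hs)$. This means that $\hs=h(b\bullet,b\bullet)$, where $b:TS\to TS$ is positive and
$h$-self-adjoint, has determinant $1$, and solves the Codazzi equation $d^\nabla b=0$ for the
Levi-Civita connection $\nabla$ of $h$. One calls $b$ the {\it Labourie operator} of the pair.

\begin{defi}\label{df:main}
Let $(h,\hs)$ be normalized. Let $J$ and $da$ be the complex structure and the area form of $h$, and
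put $\beta_\theta=\cos(\theta/2)\En+\sin(\theta/2)Jb$. The landslide flow $\Land$ and the function
$F:\cT\times\cT\to\R$ are given by
$$ \Land_{e^{i\theta}}(h,\hs)=\big(h(\beta_\theta\bullet,\beta_\theta\bullet),\,
\hs(\beta_\theta\bullet,\beta_\theta\bullet)\big)~,\qquad F(h,\hs)=\int_S\tr(b)\,da~. $$
\end{defi}

\subsection{A convex Hamiltonian}

The statements to be proved are Theorems 1.3 and 1.4 of \cite{cyclic2}.

\begin{theorem}\label{tm:ham}
The generator $X$ of the landslide flow satisfies
$(\omega_{WP,1}+\omega_{WP,2})(X,\bullet)=\frac14\,dF$. In other words, $\frac14F$ is a Hamiltonian
for this flow.
\end{theorem}

\begin{theorem}\label{tm:cvx}
For all $h,\hs\in\cT$, the Weil-Petersson Hessian of $F(h,\bullet)$ at $\hs$ satisfies
$$ \Hess F(h,\bullet)\geq 2g_{WP}~. $$
The two sides are equal if $\hs=h$. Otherwise the inequality is strict on every nonzero vector.
In particular $F(h,\bullet)$ is strictly convex.
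\end{theorem}

\subsection{One inequality for both theorems}\label{ssc:ineq}

Fix a normalized pair $(h,\hs)$ and a harmonic Beltrami differential $\nu\neq0$ for $\hs$, viewed as
an operator on $TS$. For small $t$, set
\begin{equation}\label{eq:path}
g_t=\hs\big((\En+t\nu)\bullet,(\En+t\nu)\bullet\big)~,\qquad k_t=e^{2u_t}g_t~,
\end{equation}
where $u_t$ is the function that makes $k_t$ hyperbolic. Let $w$ be the solution of
$(2-\Delta)w=|\nu|^2$, where $\Delta=\Div\operatorname{grad}$ is the Laplacian of $\hs$.

\begin{prop}\label{pr:support}
As $t\to0$,
$$ F(h,k_t)\ \geq\ F(h,\hs)+t\int_S\tr(b\nu)\,da+t^2\int_S w\tr(b)\,da+o(t^2)~. $$
\end{prop}

The term in $t$ gives Theorem \ref{tm:ham}, and the term in $t^2$ gives Theorem \ref{tm:cvx}.

The idea is the following. The number $F(h,k_t)$ is the $1$-energy of a certain map from $(S,k_t)$
to $(S,h)$. We show that {\it every} map from $(S,g_t)$ to $(S,h)$ homotopic to the identity has
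$1$-energy at least $\int_S\tr(b(\En+t\nu))\,da$, which is affine in $t$. Now $g_t$ has curvature at
most $-1$, so it must be dilated to become hyperbolic, and dilating the source increases the $1$-energy.

\subsection{Earlier work}

The proof in \cite[Sections 3--5]{cyclic2} differentiates each of the conditions that define $b$.
The derivative of $b$ is expressed through an auxiliary vector field and an auxiliary function, and
these are related by linearizing the Codazzi equation for a varying connection. The first variation
of $F$ is then differentiated again, and the result is combined with Wolf's expansion for harmonic maps
\cite{wolf}. This yields an exact formula for the Hessian, part of which is discarded because it is
non-negative. We reach the remaining part directly, and Lemma \ref{lm:calibration} replaces all the
computations on the derivative of $b$. Mazzoli, Seppi and Tamburelli \cite{MST} recovered Theorem
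\ref{tm:ham} from their construction of a para-hyperK\"ahler structure. We know of no other proof of
Theorem \ref{tm:cvx}.

The description of minimal Lagrangian maps as minimizers of a $1$-homogeneous energy is due to
Trapani and Valli \cite{TV} and, for the energy used here, to Bonsante, Mondello and Schlenker
\cite{minimizing}, who use convexity along geodesic homotopies. That description, which we recover as
Corollary \ref{cr:min}, is the closest precedent for Lemma \ref{lm:calibration}. By itself it bounds
$F$ from above. Our lower bound comes from allowing Codazzi operators that are not self-adjoint.

The function $w$, and its role in the second variation of the hyperbolic metric, are familiar from
\cite{wolpert:chern,wolf}. Bounding a Hessian by means of a support function is a classical device.
Martin and Yao \cite{MY} have recently used it on $\cT$, with extremal lengths as supports, to prove
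plurisubharmonicity of other energies.

\subsection{Content of the paper}

Section 2 states the classical results that we quote. None of them comes from \cite{cyclic2}.
Proposition \ref{pr:support} is proved in Section 3, and the two theorems are deduced from it in
Sections 4 and 5.

\section{Notation and background}

\subsection{Codazzi operators}

Let $g$ be a metric on $S$ with Levi-Civita connection $\nabla$. We say that $A:TS\to TS$ is
{\it Codazzi} for $g$ if
$$ d^\nabla A(v,v'):=\nabla_v(Av')-\nabla_{v'}(Av)-A[v,v']=0 $$
for all vector fields $v,v'$. We do not require $A$ to be self-adjoint. The next lemma is standard,
compare \cite[Proposition 3.12]{KS}.

\begin{lemma}\label{lm:codazzi}
Let $A$ be Codazzi for $g$, with $\det A>0$, and let $g'=g(A\bullet,A\bullet)$. Then $g'$ has
Levi-Civita connection $\nabla'=A^{-1}\nabla A$, area form $\det(A)\,da_g$ and curvature $K_g/\det A$.
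An operator $C$ is Codazzi for $g'$ if and only if $AC$ is Codazzi for $g$.
\end{lemma}

\begin{proof}
The connection $A^{-1}\nabla A$ preserves $g'$, and its torsion is $A^{-1}d^\nabla A=0$. The bundle
isometry $A:(TS,g')\to(TS,g)$ preserves orientations and carries $\nabla'$ to $\nabla$, so the
curvature forms $K_{g'}da_{g'}$ and $K_gda_g$ agree. Finally $d^{\nabla'}C=A^{-1}d^\nabla(AC)$.
\end{proof}

\subsection{Minimal Lagrangian maps}\label{ssc:minlag}

We use the theorem of Labourie \cite{labourie} and Schoen \cite{schoen}. Given hyperbolic metrics
$h,h'$, exactly one diffeomorphism $m$ isotopic to the identity has a minimal graph in
$(S\times S,h\oplus h')$. It preserves area, and it is characterized by the condition that
$(h,m^*h')$ be normalized. It is called the {\it minimal Lagrangian map}.

The map $m$ depends smoothly on $h$ and $h'$. Indeed, a closed minimal Lagrangian submanifold of a
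K\"ahler manifold of negative Ricci curvature is strictly stable \cite{oh}, so the implicit function
theorem applies to the graph of $m$. Hence $F$ is smooth, as the statements of both theorems
presuppose.

Let $(h,\hs)$ be normalized. Both metrics have area form $da$. By Lemma \ref{lm:codazzi}, the pair
$(\hs,h)$ is normalized too, with Labourie operator $b^{-1}$. The complex structure of $\hs$ is
$J^\star=b^{-1}Jb$. Since $b$ is positive and self-adjoint with determinant $1$,
\begin{equation}\label{eq:algebra}
b^{-1}=\tr(b)\En-b~,\qquad J^\star b^{-1}=b^{-1}J=Jb~,\qquad \tr(b^{-1})=\tr(b)\geq2~,
\end{equation}
and $\tr(b)=2$ only where $b=\En$. Exchanging $h$ and $\hs$ therefore changes neither $F$ nor
$\beta_\theta$. So {\it $F$ is symmetric, and the landslide flow commutes with the exchange of the two
factors.}

\begin{remark}
Definition \ref{df:main} agrees with the other descriptions of the flow. As $(Jb)^2=-\En$, we have
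$\beta_{\theta+\pi}=Jb\beta_\theta$, so the second metric is
$h(\beta_{\theta+\pi}\bullet,\beta_{\theta+\pi}\bullet)$, as in \cite{cyclic}. Both metrics are
hyperbolic by Lemma \ref{lm:codazzi}. Moreover $Jb$ is the complex structure of
$h+\hs=\tr(b)\,h(b\bullet,\bullet)$, for which $\beta_\theta$ is multiplication by $e^{i\theta/2}$.
Thus the flow multiplies the two Hopf differentials by $e^{i\theta}$, as in \cite[Section 2]{cyclic2}.
\end{remark}

\subsection{The Weil-Petersson metric}

We recall the tensorial description of $T\cT$, see \cite{tromba}. Let $k$ be a hyperbolic metric with
complex structure $J_k$. A {\it Beltrami differential} for $k$ is a traceless self-adjoint operator
$\nu$. It satisfies $\nu^2=|\nu|^2\En$, and it is {\it harmonic} if it is Codazzi. Every vector in
$T_k\cT$ is the class $[\nu]$ of a unique harmonic Beltrami differential.

Consider a path of metrics $k(\alpha_t\bullet,\alpha_t\bullet)$ with $\alpha_0=\En$. Its velocity
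$v\in T_k\cT$ is the class of the traceless self-adjoint part of $\dot\alpha_0$. For harmonic $\nu$,
\begin{equation}\label{eq:wp}
g_{WP}(v,[\nu])=\frac12\int_S\tr(\dot\alpha_0\nu)\,da_k~,\qquad
\omega_{WP}(v,[\nu])=\frac12\int_S\tr(J_k\dot\alpha_0\nu)\,da_k~.
\end{equation}
In particular $\|\nu\|_{WP}^2=\int_S|\nu|^2da_k$. These are the normalizations of \cite{cyclic2}.

Ahlfors \cite{ahlfors} proved that the local coordinates on $\cT$ given by harmonic Beltrami
coefficients are geodesic at the origin for $g_{WP}$. The metric $g_t$ of \eqref{eq:path} has Beltrami
coefficient $t\nu$ with respect to $\hs$. So the path $k_t$ has velocity $[\nu]$ and zero covariant
acceleration at $t=0$, and
\begin{equation}\label{eq:ahlfors}
\Hess F(h,\bullet)([\nu],[\nu])=\frac{d^2}{dt^2}\Big|_{t=0}F(h,k_t)~.
\end{equation}

\section{A lower bound for $F$}

\subsection{The calibration}

Let $g,h$ be metrics on $S$ and let $f:S\to S$ be smooth. Write $\|df\|_{g,h}$ for the sum of the two
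singular values of $df:(TS,g)\to(TS,h)$. The {\it $1$-energy} of $f$ is
$$ E(f;g,h)=\int_S\|df\|_{g,h}\,da_g~. $$
If $h,h'$ are hyperbolic and $m:(S,h')\to(S,h)$ is minimal Lagrangian, the singular values of $dm$
are the eigenvalues of the Labourie operator. Hence
\begin{equation}\label{eq:FE}
E(m;h',h)=F(h',h)=F(h,h')~.
\end{equation}

\begin{lemma}\label{lm:calibration}
Let $h$ be hyperbolic, and let $A$ be Codazzi for $h$, with $h(Av,v)>0$ for all $v\neq0$. Put
$g=h(A\bullet,A\bullet)$. Then every smooth map $f:S\to S$ homotopic to the identity satisfies
$$ E(f;g,h)\geq\int_S\tr(A)\,da_h~. $$
\end{lemma}

\begin{proof}
Identify the universal cover of $(S,h)$ with $\HH^2$, and lift $f$ to a map $\tilde f$ that commutes
with the deck transformations. The vector field
$$ V(x)=\exp_x^{-1}\big(\tilde f(x)\big) $$
is smooth and descends to $S$. Recall that $x\mapsto\exp_x^{-1}(y)$ is minus the gradient of
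$\frac12d(\bullet,y)^2$. So the chain rule gives
$$ \nabla V=T\circ df-H~, $$
where $T$ is the differential of $\exp_x^{-1}$ at $\tilde f(x)$, and $H$ is the Hessian of
$\frac12d(\bullet,\tilde f(x))^2$ at $x$. Let $r=d(x,\tilde f(x))$. Then $T$ has singular values $1$
and $r/\sinh r\leq1$, while $H$ is self-adjoint with eigenvalues $1$ and $r\coth r\geq1$.

The hypothesis implies $\det A>0$. By Lemma \ref{lm:codazzi},
$\Div_g(A^{-1}V)=\tr(A^{-1}\nabla V)$, and the divergence theorem gives
\begin{equation}\label{eq:stokes}
\int_S\tr(A^{-1}T\,df)\,da_g=\int_S\tr(A^{-1}H)\,da_g~.
\end{equation}

On the left, $A^{-1}:(TS,h)\to(TS,g)$ is an isometry, so $A^{-1}T$ does not increase norms. Taking the
trace in a $g$-orthonormal basis of singular vectors of $df$, we get
$\tr(A^{-1}T\,df)\leq\|df\|_{g,h}$.

On the right, use an $h$-orthonormal eigenbasis of $H$. The diagonal entries of $A^{-1}$ are positive,
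since $h(A^{-1}v,v)>0$ for $v\neq0$. Hence $\tr(A^{-1}H)\geq\tr(A^{-1})$. Finally
$$ \tr(A^{-1})\,da_g=\tr(A^{-1})\det(A)\,da_h=\tr(A)\,da_h~. \qedhere $$
\end{proof}

\begin{cor}\label{cr:min}
If $h,h'$ are hyperbolic and $f$ is homotopic to the identity, then $F(h,h')\leq E(f;h',h)$.
\end{cor}

\begin{proof}
After pulling back $h'$ and $f$ by the minimal Lagrangian map from $h$ to $h'$, we may assume that
$(h,h')$ is normalized. Take for $A$ its Labourie operator.
\end{proof}

\subsection{The conformal factor}

We return to the notation of Section \ref{ssc:ineq}.

\begin{lemma}\label{lm:factor}
We have $u_t=t^2w+O(t^3)$ uniformly on $S$. Moreover $w>0$ and $2\int_Sw\,da=\|\nu\|^2_{WP}$.
\end{lemma}

\begin{proof}
The operator $\En+t\nu$ is Codazzi for $\hs$ and has determinant $1-t^2|\nu|^2$. Lemma
\ref{lm:codazzi} gives the curvature of $g_t$, and the condition that $k_t$ be hyperbolic reads
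\begin{equation}\label{eq:liouville}
\Delta_{g_t}u_t=e^{2u_t}-\frac1{1-t^2|\nu|^2}~.
\end{equation}
Since $u_0=0$ and $2-\Delta$ is invertible, $u_t$ is smooth in $t$ by the implicit function theorem.
Write $u_t=tp+t^2q+O(t^3)$. The terms of order $t$ in \eqref{eq:liouville} give $\Delta p=2p$, so
$p=0$. The terms of order $t^2$ then give $\Delta q=2q-|\nu|^2$, so $q=w$.

As $\nu\neq0$, the strong maximum principle shows that $w>0$. The last claim follows by integrating
$(2-\Delta)w=|\nu|^2$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:support}}

Put $A_t=b(\En+t\nu)$, so that $g_t=h(A_t\bullet,A_t\bullet)$. By Lemma \ref{lm:codazzi}, $A_t$ is
Codazzi for $h$. Since $A_0=b$ is positive, $A_t$ satisfies the hypothesis of Lemma
\ref{lm:calibration} for small $t$.

Let $m_t:(S,k_t)\to(S,h)$ be the minimal Lagrangian map. Multiplying the source metric by $e^{2u_t}$
multiplies singular values by $e^{-u_t}$ and areas by $e^{2u_t}$. So \eqref{eq:FE} becomes
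\begin{equation}\label{eq:split}
F(h,k_t)=E(m_t;g_t,h)+\int_S(e^{u_t}-1)\,\|dm_t\|_{g_t,h}\,da_{g_t}~.
\end{equation}
By Lemma \ref{lm:calibration}, the first term is at least
$$ \int_S\tr(A_t)\,da=F(h,\hs)+t\int_S\tr(b\nu)\,da~. $$
As $m_0$ is the identity, $\|dm_t\|_{g_t,h}\,da_{g_t}$ tends uniformly to
$\tr(b^{-1})\,da=\tr(b)\,da$. By Lemma \ref{lm:factor}, the second term is therefore
$t^2\int_Sw\tr(b)\,da+o(t^2)$. \qed

\section{The Hamiltonian of the flow}

\begin{proof}[Proof of Theorem \ref{tm:ham}]
The function $t\mapsto F(h,k_t)$ is smooth, and Proposition \ref{pr:support} holds for both signs of
$t$, with equality at $t=0$. Hence the terms of first order agree:
\begin{equation}\label{eq:dF}
d\big(F(h,\bullet)\big)([\nu])=\int_S\tr(b\nu)\,da~.
\end{equation}

The second component $X_2$ of $X$ is the velocity of
$\theta\mapsto\hs(\beta_\theta\bullet,\beta_\theta\bullet)$ at $\theta=0$. By \eqref{eq:algebra},
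$\dot\beta_0=\frac12Jb=\frac12J^\star b^{-1}$. Using \eqref{eq:wp}, then $b^{-1}=\tr(b)\En-b$ and
$\tr\nu=0$, we find
$$ \omega_{WP}(X_2,[\nu])=-\frac14\int_S\tr(b^{-1}\nu)\,da=\frac14\int_S\tr(b\nu)\,da
=\frac14\,d\big(F(h,\bullet)\big)([\nu])~. $$
This is the required identity on the second factor. It holds on the first factor as well, because the
exchange of the factors preserves both $F$ and the flow (Section \ref{ssc:minlag}).
\end{proof}

\section{The Hessian of $F$}

\begin{proof}[Proof of Theorem \ref{tm:cvx}]
In view of \eqref{eq:dF}, we may compare the terms of second order in Proposition \ref{pr:support}.
With \eqref{eq:ahlfors} and Lemma \ref{lm:factor}, this gives
$$ \Hess F(h,\bullet)([\nu],[\nu])\ \geq\ 2\int_Sw\tr(b)\,da
\ =\ 2\|\nu\|_{WP}^2+2\int_Sw\,(\tr(b)-2)\,da~. $$
Here $w>0$ and $\tr(b)\geq2$, which proves the inequality. If $\hs\neq h$ in $\cT$, then $\tr(b)>2$ on
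a non-empty open set, and the inequality is strict.

If $\hs=h$, then $b=\En$. Apply Corollary \ref{cr:min} to the identity map from $(S,h)$ to $(S,k_t)$,
whose singular values are $e^{u_t}(1\pm t|\nu|)$. By Lemma \ref{lm:factor},
$$ F(h,k_t)=F(k_t,h)\leq2\int_Se^{u_t}da=F(h,h)+t^2\|\nu\|^2_{WP}+O(t^3)~. $$
So $\Hess F(h,\bullet)([\nu],[\nu])\leq2\|\nu\|_{WP}^2$, and equality holds.
\end{proof}

\begin{remark}
The same argument gives a bound with no error term. For every $t$ such that $h(A_tv,v)>0$ for all
$v\neq0$,
$$ F(h,k_t)\geq F(h,\hs)+t\int_S\tr(b\nu)\,da+t^2\|\nu\|_{WP}^2~. $$
Indeed, \eqref{eq:liouville} at a minimum of $u_t$ shows that $u_t\geq0$. Also
$\|dm_t\|_{k_t,h}\geq2$, because $m_t$ preserves area. So the second term of \eqref{eq:split} is
$$ \int_S(1-e^{-u_t})\|dm_t\|_{k_t,h}\,da_{k_t}\ \geq\ \int_S(1-e^{-2u_t})\,da_{k_t}
\ =\ \Area(k_t)-\Area(g_t)~. $$
By the Gauss-Bonnet formula $\Area(k_t)=\Area(\hs)$, and the difference equals $t^2\int_S|\nu|^2da$.
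\end{remark}

\begin{thebibliography}{99}

\bibitem{ahlfors}
L.~V. Ahlfors, \emph{Some remarks on Teichm\"uller's space of Riemann surfaces}, Ann. of Math. (2)
\textbf{74} (1961), 171--191.

\bibitem{cyclic}
F.~Bonsante, G.~Mondello, and J.-M. Schlenker, \emph{A cyclic extension of the earthquake flow I},
Geom. Topol. \textbf{17} (2013), 157--234.

\bibitem{cyclic2}
F.~Bonsante, G.~Mondello, and J.-M. Schlenker, \emph{A cyclic extension of the earthquake flow II},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015), 811--859. Numbering as in arXiv:1208.1738v1.

\bibitem{minimizing}
F.~Bonsante, G.~Mondello, and J.-M. Schlenker, \emph{Minimizing immersions of a hyperbolic surface in a
hyperbolic $3$-manifold}, arXiv:1910.06557.

\bibitem{KS}
K.~Krasnov and J.-M. Schlenker, \emph{Minimal surfaces and particles in $3$-manifolds}, Geom. Dedicata
\textbf{126} (2007), 187--254.

\bibitem{labourie}
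F.~Labourie, \emph{Surfaces convexes dans l'espace hyperbolique et $\mathbb{CP}^1$-structures},
J. London Math. Soc. (2) \textbf{45} (1992), 549--565.

\bibitem{MY}
G.~Martin and C.~Yao, \emph{From harmonic maps to Teichm\"uller maps: optimal metrics for mean
distortion}, arXiv:2612.45663.

\bibitem{MST}
F.~Mazzoli, A.~Seppi, and A.~Tamburelli, \emph{Para-hyperK\"ahler geometry of the deformation space of
maximal globally hyperbolic anti-de Sitter three-manifolds}, arXiv:2107.10363.

\bibitem{oh}
Y.-G. Oh, \emph{Second variation and stabilities of minimal Lagrangian submanifolds in K\"ahler
manifolds}, Invent. Math. \textbf{101} (1990), 501--519.

\bibitem{schoen}
R.~M. Schoen, \emph{The role of harmonic mappings in rigidity and deformation problems}, Complex
geometry (Osaka, 1990), Lecture Notes in Pure and Appl. Math., vol. 143, Dekker, New York, 1993,
pp.~179--200.

\bibitem{TV}
S.~Trapani and G.~Valli, \emph{One-harmonic maps on Riemann surfaces}, Comm. Anal. Geom. \textbf{3}
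(1995), 645--681.

\bibitem{tromba}
A.~J. Tromba, \emph{Teichm\"uller theory in Riemannian geometry}, Lectures in Mathematics ETH Z\"urich,
Birkh\"auser, Basel, 1992.

\bibitem{wolf}
M.~Wolf, \emph{The Teichm\"uller theory of harmonic maps}, J. Differential Geom. \textbf{29} (1989),
449--479.

\bibitem{wolpert:FN}
S.~A. Wolpert, \emph{The Fenchel-Nielsen deformation}, Ann. of Math. (2) \textbf{115} (1982), 501--528.

\bibitem{wolpert:chern}
S.~A. Wolpert, \emph{Chern forms and the Riemann tensor for the moduli space of curves}, Invent. Math.
\textbf{85} (1986), 119--145.

\bibitem{wolpert:nielsen}
S.~A. Wolpert, \emph{Geodesic length functions and the Nielsen problem}, J. Differential Geom.
\textbf{25} (1987), 275--296.

\end{thebibliography}

\end{document}
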